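# Lyapunov gaps of Hitchin representations by bisection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantini and Martin-Baillon proved that consecutive Lyapunov exponents of a Hitchin representation, over the geodesic flow of a closed hyperbolic surface, differ by at least 1. They also proved that all the gaps equal 1 only for the uniformizing representation. We give a short elementary proof of both statements. Each gap is the average of $-\log_4 p(1-p)$ for an explicit continuous function $p$ with values in $(0,1)$. The inequality is then $p(1-p)\le 1/4$, and the equality case reduces to a linear differential equation with constant coefficients. The same argument proves their inequality for $(1,1,2)$-hyperconvex representations.

## 1. Introduction

### Setting

Let $G=\mathrm{PSL}_2(\mathbb R)$ act on $\mathbb{RP}^1=\mathbb R\cup\{\infty\}$. The stabilizer of $\infty$ is the group $B$ of affine maps $x\mapsto \alpha x+\beta$ with $\alpha>0$. Put $a_t(x)=e^tx$.

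Let $X=\Gamma\backslash\mathbb H^2$ be a compact Riemann surface of genus at least 2, with its metric of curvature $-1$. Its unit tangent bundle is $M=\Gamma\backslash G$. The Liouville probability measure $m$ has full support and is invariant under right multiplication by $G$. The geodesic flow is $g\mapsto ga_t$, and it runs from $g(0)$ to $g(\infty)$. It is mixing, so its time-$t$ map is ergodic for every $t\neq0$. We identify functions on $M$ with left $\Gamma$-invariant functions on $G$.

Let $\rho:\Gamma\to\mathrm{SL}_d(\mathbb R)$ be a representation. A *metric* on its flat bundle over $M$ is a continuous family of Euclidean norms $\|\cdot\|_g$ on $\mathbb R^d$ with $\|\rho(\gamma)v\|_{\gamma g}=\|v\|_g$. Parallel transport along the flow is the identity map from $(\mathbb R^d,\|\cdot\|_g)$ to $(\mathbb R^d,\|\cdot\|_{ga_t})$. Let $\sigma_1(g,t)\ge\dots\ge\sigma_d(g,t)$ be its singular values. The *Lyapunov exponents* are the almost sure limits
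$$\lambda_i=\lambda_i(X,\rho)=\lim_{t\to+\infty}\frac1t\log\sigma_i(g,t).$$
Since $M$ is compact, they do not depend on the metric.

Let $\tau:\mathrm{SL}_2(\mathbb R)\to\mathrm{SL}_d(\mathbb R)$ be the irreducible representation. We write it in a basis for which the rational normal curve
$$\nu:\mathbb{RP}^1\to\mathbb{RP}^{d-1},\qquad \nu(s)=\Big[1:s:\frac{s^2}{2!}:\dots:\frac{s^{d-1}}{(d-1)!}\Big],$$
is $\tau$-equivariant. The representation $\rho$ is *Hitchin* if its projectivization can be deformed to the composition of a Fuchsian representation with $\tau$.

### The theorems

The following are Theorems 1.1 and 1.2 of Costantini and Martin-Baillon [CMB].

**Theorem A.** *If $\rho$ is Hitchin, then $\lambda_i-\lambda_{i+1}\ge1$ for $i=1,\dots,d-1$. Equality holds for every $i$ if and only if $\rho$ is conjugate in $\mathrm{GL}_d(\mathbb R)$ to $\tau\circ j$, where $j:\Gamma\to\mathrm{SL}_2(\mathbb R)$ is a lift of the uniformizing representation $\Gamma\hookrightarrow G$.*

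**Theorem B.** *If $\rho$ is a $(1,1,2)$-hyperconvex Anosov representation, then $\lambda_1-\lambda_2\ge1$.*

Hyperconvexity is recalled in Section 4.

### Previous proofs

The only earlier proofs I know are the two in [CMB]. Both start from the hyperconvexity of the exterior powers $\wedge^i\rho$.

The first uses the $C^{1+\text{Hölder}}$ regularity of the limit curve [PSW] to build a foliated 3-manifold. It shows that a transverse Lyapunov exponent exists on every leaf, bounds this exponent by a change of volume, and identifies it with the negative of the gap. It gives the inequality only.

The second also gives the equality case. It identifies the gap with the renormalized intersection of two Hölder reparametrizations of the geodesic flow. It then invokes three substantial results:

- the simple root entropies equal 1 [PS, PSW];
- the intersection inequality of the thermodynamic formalism, with its equality case [BCLS];
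- Hitchin representations are determined by their spectral radii [BCS].

### What is new

We prove both theorems without the regularity theorem, the foliation, or any of these three results. The tools are the invariance of $m$, Birkhoff's ergodic theorem and triangular matrices. The proof also gives an exact formula, which appears to be new. For Hitchin $\rho$,
$$\boxed{\ \lambda_i-\lambda_{i+1}=-\int_M\log_4\big(p_i(1-p_i)\big)\,dm\ }\tag{1}$$
Here $p_i(g)\in(0,1)$ is a projective invariant, defined in Section 3, of the four limit flags at $g(\infty)$, $g(0)$, $g(\frac12)$ and $g(1)$.

### The input on Hitchin representations

We use only the limit map and a general position property of its triples. Let $F_0$ and $F_\infty$ be the full flags with
$$F_0^k=\langle e_1,\dots,e_k\rangle,\qquad F_\infty^k=\langle e_{d-k+1},\dots,e_d\rangle .$$
Their common stabilizer is the group of diagonal matrices. Let $U$ be the group of lower triangular matrices with ones on the diagonal. It fixes $F_\infty$, and $u\mapsto uF_0$ is a homeomorphism from $U$ onto the set of flags transverse to $F_\infty$. Each subdiagonal entry $u\mapsto u_{i+1,i}$ is a homomorphism $U\to(\mathbb R,+)$.

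**Fact** (Labourie [L]; Fock–Goncharov [FG, Theorem 1.15]; see also [C, §§2–3]). *A Hitchin representation admits a continuous equivariant map $\xi$ from $\mathbb{RP}^1$ to the space of full flags with the following property. For distinct $x,y,z$, there are $P\in\mathrm{GL}_d(\mathbb R)$ and $u\in U$ such that*
$$(\xi(x),\xi(y),\xi(z))=P\cdot(F_\infty,F_0,uF_0)\qquad\text{and}\qquad u_{i+1,i}\neq0\ \text{ for all } i.$$

This is a weak form of the positivity of $\xi$, which allows $u$ to be taken totally positive. The condition $u_{i+1,i}\ne0$ is Labourie's Property (H) [L, §7.1.4]. It is also the hyperconvexity condition for $\wedge^i\rho$ written in coordinates, so we start from the same point as [CMB].

**Related ideas.** The functions $f^i_g$ below are coordinates for the projections of $\xi$ to two-dimensional subquotients, which are studied for example in [BP]. The quotient $p/(1-p)$ is the quasisymmetry ratio of Beurling and Ahlfors [BA]. The lemma below can be viewed as an elementary substitute for Ledrappier's relation between entropy, dimension and exponent [Le]. In [CMB] it is suggested that this relation, applied to a random walk, might give another proof.

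## 2. The bisection lemma

**Lemma.** *Let $(g,s)\mapsto f_g(s)$ be a continuous function $M\times\mathbb R\to\mathbb R$. Suppose that each $f_g$ is injective and fixes $0$ and $1$, and that*
$$f_{gb}(s)=\frac{f_g(b(s))-f_g(b(0))}{f_g(b(1))-f_g(b(0))}\qquad(b\in B).\tag{2}$$
*Then each $f_g$ is increasing. Put*
$$p(g)=f_g(\tfrac12)\in(0,1),\qquad \kappa=-\int_M\log_4\big(p(1-p)\big)\,dm.$$

1. *For almost every $g$, we have $\frac1t\log f_g(e^t)\to\kappa$ as $t\to+\infty$.*
2. *We have $\kappa\ge1$. If $\kappa=1$, then $f_g(s)=s$ for all $g$ and $s$.*

*Proof.* A continuous injection of $\mathbb R$ that fixes $0$ and $1$ is increasing. We may therefore define the continuous function
$$c(g,b)=\log\big(f_g(b(1))-f_g(b(0))\big).$$
By (2), $c(g,bb')=c(g,b)+c(gb,b')$. Since $m$ is $B$-invariant,
$$\chi(b)=\int_M c(g,b)\,dm(g)$$
is a homomorphism $B\to\mathbb R$.

The maps $b_0(x)=x/2$ and $b_1(x)=(x+1)/2$ send $[0,1]$ onto its two halves, so
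$$c(g,b_0)=\log p(g),\qquad c(g,b_1)=\log(1-p(g)).$$
These maps are conjugate in $B$, by $x\mapsto x+1$, and $b_0$ is the inverse of $a(x)=2x$. Hence $\chi(b_0)=\chi(b_1)=-\chi(a)$, and
$$\chi(a)=-\frac12\int_M\log\big(p(1-p)\big)\,dm=\kappa\log2 .$$
Birkhoff's theorem for the ergodic map $g\mapsto ga$ gives, for almost every $g$,
$$\frac1n\log f_g(2^n)=\frac1n\,c(g,a^n)=\frac1n\sum_{k=0}^{n-1}c(ga^k,a)\longrightarrow\kappa\log 2 .$$
Since $f_g$ is increasing, this proves the first assertion.

The inequality $p(1-p)\le\frac14$ gives $\kappa\ge1$. Suppose $\kappa=1$. Then $p=\frac12$ everywhere, because $p$ is continuous and $m$ has full support. Now (2) with $s=\frac12$ says that $f_g\big(\frac{x+y}2\big)=\frac12\big(f_g(x)+f_g(y)\big)$ for all $x<y$. A continuous function with this property is affine, so $f_g$ is the identity. ∎

## 3. Proof of Theorem A

### Step 1. A moving frame

For $g\in G$, apply the Fact to the points $g(\infty),g(0),g(1)$. The pair $(P,u)$ is unique up to replacing it by $(PD,D^{-1}uD)$ with $D=\operatorname{diag}(D_1,\dots,D_d)$. This replacement multiplies $u_{i+1,i}$ by $D_i/D_{i+1}$. So there is a choice $P=P(g)$, unique up to sign, for which
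$$|\det P|=1\qquad\text{and}\qquad u_{i+1,i}=1\ \text{ for all } i.$$

We regard $P$ as a map $G\to\mathrm{GL}_d(\mathbb R)/\{\pm I\}$. It is continuous: the $k$-th column spans the continuously varying line $\xi^k(g(0))\cap\xi^{d-k+1}(g(\infty))$, and the normalization above is continuous. By uniqueness, $P(\gamma g)=\rho(\gamma)P(g)$ for $\gamma\in\Gamma$.

For $s\in\mathbb R$, the flag $\xi(g(s))$ is transverse to $\xi(g(\infty))$. We can therefore define $u_g(s)\in U$ and $f^i_g(s)\in\mathbb R$ by
$$\xi(g(s))=P(g)\,u_g(s)\,F_0,\qquad f_g^i(s)=u_g(s)_{i+1,i}.\tag{3}$$
These are continuous functions on $M\times\mathbb R$. They satisfy $u_g(0)=I$, $f^i_g(0)=0$ and $f^i_g(1)=1$. Put $p_i(g)=f^i_g(\frac12)$.

### Step 2. Changing the frame

Let $b\in B$. Both $P(gb)$ and $P(g)u_g(b(0))$ send $F_\infty$ to $\xi(g(\infty))$ and $F_0$ to $\xi(gb(0))$. So there is an invertible diagonal matrix $D$, depending on $g$ and $b$, with
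$$P(gb)=P(g)\,u_g(b(0))\,D.\tag{4}$$
Write the flag $\xi(gb(s))$ in the two frames $P(g)$ and $P(gb)$. Since $DF_0=F_0$, we obtain
$$u_g(b(0))^{-1}\,u_g(b(s))=D\,u_{gb}(s)\,D^{-1}.\tag{5}$$
The $(i+1,i)$ entry of this identity is
$$f^i_g(b(s))-f^i_g(b(0))=\frac{D_{i+1}}{D_i}\,f^i_{gb}(s).$$
Taking $s=1$ gives
$$\frac{D_{i+1}}{D_i}=f^i_g(b(1))-f^i_g(b(0)).\tag{6}$$
The left side is nonzero, and any two reals $x<y$ are $b(0),b(1)$ for some $b\in B$. Hence $f^i_g$ is injective. The last two displays give (2), so the Lemma applies to each $f^i$.

### Step 3. The inequality

Use the metric $\|v\|_g=|P(g)^{-1}v|$, where $|\cdot|$ is the standard norm. The columns of $P(g)$ are orthonormal for it. Take $b=a_t$ with $t>0$. By (4), parallel transport has the diagonal matrix
$$P(ga_t)^{-1}P(g)=\pm D^{-1}$$
in these orthonormal frames. By (6), $D_{i+1}/D_i=f^i_g(e^t)>1$. So the singular values, in decreasing order, are $\sigma_i=|D_i|^{-1}$, and
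$$\frac{\sigma_i(g,t)}{\sigma_{i+1}(g,t)}=f^i_g(e^t).$$
The Lemma now gives formula (1) and the inequality $\lambda_i-\lambda_{i+1}\ge1$.

### Step 4. The equality case

Suppose that all the gaps equal 1. By the Lemma, $f^i_g(s)=s$ for all $i$, $g$ and $s$.

Take $g$ to be the identity of $G$, and write $u(s)=u_g(s)$ and $P=P(g)$. For $s\in\mathbb R$ and $h>0$, let $b(x)=s+hx$. By (6), $D_{i+1}/D_i=h$ for all $i$. Evaluating (5) at the point $1$ therefore gives
$$\big(u(s)^{-1}u(s+h)\big)_{kl}=h^{k-l}\,u_b(1)_{kl}\qquad(k\ge l).$$
The matrices $u_b(1)$ have subdiagonal entries 1, and they are uniformly bounded because $M$ is compact. Hence, as $h\downarrow0$,
$$u(s)^{-1}u(s+h)=I+hN+O(h^2),$$
where $N$ has ones on the subdiagonal and zeros elsewhere.

Thus $u$ has right derivative $uN$ everywhere. The continuous function $u(s)e^{-sN}$ has right derivative zero, so it is constant, and $u(s)=e^{sN}$. The first column of $e^{sN}$ spans $\nu(s)$. By (3), we get $\xi^1=P\nu$ on $\mathbb R$, and by continuity on all of $\mathbb{RP}^1$.

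Fix a lift $j:\Gamma\to\mathrm{SL}_2(\mathbb R)$. For $\gamma\in\Gamma$, both $P^{-1}\rho(\gamma)P$ and $\tau(j(\gamma))$ send $\nu(x)$ to $\nu(\gamma x)$ for every $x$. The curve $\nu$ contains $d+1$ points in general position, by the Vandermonde determinant. So the two matrices are proportional:
$$P^{-1}\rho(\gamma)P=\varepsilon(\gamma)\,\tau(j(\gamma)),$$
where $\varepsilon$ is a real character with $\varepsilon^d=1$. If $d$ is odd, then $\varepsilon=1$. If $d$ is even, then $\tau(-I)=-I$, and we absorb the sign by replacing $j$ with the lift $\varepsilon j$. In both cases $\rho$ is conjugate to $\tau\circ j$.

Conversely, let $\rho=\tau\circ j$, and use the metric $\|v\|_g=|\tau(g)^{-1}v|$, where $\tau(g)$ is defined up to sign. Parallel transport has matrix $\pm\tau(a_t)^{-1}$, whose singular values are $e^{t(d+1-2i)/2}$. So $\lambda_i=(d+1-2i)/2$, and all the gaps equal 1. ∎

## 4. Proof of Theorem B

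Let $\rho$ be 1-Anosov and 2-Anosov. We use the standard dynamical form of this condition [L, GW]. Its equivalence with the definition by singular values is in [BPS, §4]. There are continuous equivariant maps $\xi^1\subset\xi^2$ and $\xi^{d-2}\subset\xi^{d-1}$ from $\mathbb{RP}^1$ to the Grassmannians of the indicated dimensions, such that for $k=1,2$:

- $\xi^k(x)\oplus\xi^{d-k}(y)=\mathbb R^d$ whenever $x\ne y$;
- the flow-invariant splitting $\xi^k(g(0))\oplus\xi^{d-k}(g(\infty))$ is dominated: vectors in the first summand grow uniformly exponentially faster than vectors in the second.

The representation is *$(1,1,2)$-hyperconvex* [PSW] if, in addition, $\xi^1(x)+\xi^1(y)+\xi^{d-2}(z)$ is a direct sum for all distinct $x,y,z$.

By domination, $\lambda_1$ and $\lambda_2$ are the exponents of the subbundle $\xi^2(g(0))$. They are therefore also the exponents of the isomorphic quotient bundle
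$$V_g=\mathbb R^d/\xi^{d-2}(g(\infty)).$$
We repeat Steps 1–3 in this bundle of rank two.

Let $L_g(\infty)\subset V_g$ be the image of $\xi^{d-1}(g(\infty))$. For $s\in\mathbb R$, let $L_g(s)$ be the image of $\xi^1(g(s))$. By transversality and hyperconvexity, these are pairwise distinct lines. Choose a basis $(v_g,w_g)$ of $V_g$ with
$$v_g\in L_g(0),\qquad w_g\in L_g(\infty),\qquad v_g+w_g\in L_g(1),$$
and with $v_g$ of length 1 for some fixed metric on the bundle $V$. This basis is unique up to a common sign, and it is continuous and equivariant up to that sign. Declaring it orthonormal defines a new metric on $V$.

Define $f_g(s)$ by $v_g+f_g(s)w_g\in L_g(s)$. This is a continuous function on $M\times\mathbb R$, and each $f_g$ is injective and fixes $0$ and $1$. For $b\in B$ we have $V_{gb}=V_g$ and $L_{gb}(s)=L_g(b(s))$. So $(v_{gb},w_{gb})$ is a scalar multiple of
$$\Big(v_g+f_g(b(0))\,w_g,\ \ \big(f_g(b(1))-f_g(b(0))\big)\,w_g\Big).$$
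This gives (2). For $b=a_t$ with $t>0$, it also shows that parallel transport is diagonal in these bases, and that the ratio of its singular values is $f_g(e^t)$. By the Lemma, $\lambda_1-\lambda_2=\kappa\ge1$. ∎
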